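# Optimal resilience of Bell violations to white noise for qudits with many settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two qudits of dimension $D$ can violate a Bell inequality at a visibility of order $1/D$ against white noise. The chained inequalities used for this purpose lose resilience as settings are added. We determine, up to constant factors, the best visibility that $N$ settings per site allow. For all $2\le N\le D$, the critical visibility minimized over all states, measurements and Bell inequalities is of order $(\ln N)^2/(ND)$. Random projective measurements on a maximally entangled state of Schmidt rank of order $\ln N$ attain this value. A local realistic model shows that no state does better, even if one party has unlimited settings, and that a Schmidt rank of smaller order does not suffice. The factor $(\ln N)^2$ is absent from the corresponding threshold for steering.

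## I. INTRODUCTION

Bell's theorem [1] says that some correlations of entangled systems have no local realistic explanation. Noise can restore such an explanation, and Bell tests are often compared by the amount of white noise they withstand [2,3]. For two qudits of dimension $D$, one replaces the state $\rho$ by

$$
\rho_v=v\rho+(1-v)\frac{\mathbb 1}{D^2}\tag{1}
$$

and looks for the critical visibility, the value of $v$ below which the violation disappears.

The critical visibility can be arbitrarily small. Acín, Durt, Gisin and Latorre [4] embedded a maximally entangled qubit pair in two qudits. With two settings per site they obtained

$$
\frac{4(D-1)}{(\sqrt2-1)D^2+4(D-1)}\simeq\frac{9.66}{D}.\tag{2}
$$

Dutta, Kim and Lee [5] derived a family of chained inequalities with $N$ settings per site, which states of finite Schmidt rank violate at visibilities of order $1/D$. For two settings and rank two, their value is Eq. (2). For $N$ settings and large $D$, it is at least about $4(N-1)/D$, so it grows with $N$. Numerical work on qutrits likewise found rank two to be best, with no gain from up to four settings [6].

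The known limits are far below these values. Models that guess a setting, or equivalently use a symmetric extension [7,8], rule out visibilities below about $1/(ND)$. For unlimited settings, Almeida et al. [9] rule out visibilities below order $1/D^2$, and below order $\ln D/D^2$ for projective measurements. Their best violation is Eq. (2).

Other strong violations come from random constructions [10] and from communication complexity [11–14]. The recent test of Barizien et al. [14] is particularly relevant. They do not consider the state (1), but applying their test to a state of Schmidt rank $O(\ln D)$ gives a visibility $O((\ln D)^3/D^2)$. The number of settings is then a large power of $D$. To our knowledge, the best visibility for a given number of settings has not been determined.

We show that it is of order $(\ln N)^2/(ND)$ whenever $N\le D$. This improves on Eq. (2) by a factor of order $N/(\ln N)^2$, and no Bell inequality can improve on it by more than a constant factor.

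The proofs adapt several known ideas. The analysis of our inequality uses successive orthogonalization, as Chakrabarti and Regev did for the gap-Hamming problem [15]. Montanaro [13] applied their method to the simulation of quantum measurements. Our local model extends that of Massar and Pironio [7] from one guessed setting to many, using a variant of the de Finetti reductions of Refs. [16,17]. The resulting logarithmic saving has a counterpart in fractional partitions of graphs into complete bipartite graphs [18].

Section II states the main result and the idea behind it. Section III constructs the violations, and Sec. IV constructs the local model. Section V contains remarks. The technical lemmas are proved in the appendices.

## II. PRINCIPAL IDEA

Alice and Bob choose settings $x,y\in\{1,\dots,N\}$. They perform general measurements (POVMs) $\{A_{a|x}\}$ and $\{B_{b|y}\}$, each with any finite number of outcomes. The state (1) gives the probabilities

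$$
P_v(a,b|x,y)=vP(a,b|x,y)+(1-v)\,u(a|x)\,u(b|y),\tag{3}
$$

where $P(a,b|x,y)=\mathrm{Tr}[\rho\,A_{a|x}\otimes B_{b|y}]$, $u(a|x)=\mathrm{Tr}A_{a|x}/D$ and $u(b|y)=\mathrm{Tr}B_{b|y}/D$.

We call $P_v$ local if it is a mixture of products $p(a|x)q(b|y)$ of probability distributions. Since $P_0$ is local, locality at one visibility implies locality at all smaller ones. Let $v_c(N,D)$ be the infimum of the visibilities at which $P_v$ is nonlocal for some state and some measurements.

**Theorem.** *There is an absolute constant $C$ such that, for all $2\le N\le D$,*

$$
\frac1{54}\,\frac{(\ln N)^2}{ND}\;\le\;v_c(N,D)\;\le\;C\,\frac{(\ln N)^2}{ND}.\tag{4}
$$

*The upper bound is achieved by projective measurements on a maximally entangled state of Schmidt rank $O(\ln N)$. The lower bound remains true if Bob has arbitrarily many settings.*

The following picture motivates the proof but is not part of it. Take

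$$
|\Phi_R\rangle=\frac1{\sqrt R}\sum_{j=0}^{R-1}|jj\rangle,\qquad R\ll D,
$$

and call an outcome inside the support $\mathbb C^R$ a click. The signal produces coincident clicks with probability $v$. The noise produces single clicks with probability about $R/D$, but coincidences only with probability $R^2/D^2$. The experiment therefore resembles a lossy Bell test with efficiency about $vD/R$.

A hidden variable that prescribes clicks for $k$ of Alice's $N$ settings can imitate an efficiency $k/N$, and so a visibility $kR/(ND)$. One way to generate these clicks is to measure $k$ copies of the state that Bob's outcome would prepare for Alice. The copies lie in a space of dimension $\binom{R+k-1}{k}$, and this dimension can be allowed to grow to about $N$. The resulting product $kR$ is smallest when both factors are of order $\ln N$.

## III. QUANTUM VIOLATIONS WITH MANY SETTINGS

In this section each measurement has click outcomes $1,\dots,R$ (or some of them) and one further outcome $\emptyset$. We write $P(\checkmark|x)$ and $P(\checkmark|y)$ for the total click probabilities. Our inequalities have the form

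$$
I=\sum_x\alpha_xP(\checkmark|x)+\sum_y\alpha_yP(\checkmark|y)-\sum_{x,y}\sum_{a,b\ne\emptyset}w_{xa,yb}\,P(a,b|x,y)\ \ge\ 0.\tag{5}
$$

### A. An example with four settings

A small gain appears already for $N=4$, with one click outcome. Take $\alpha=(1,1,0,0)$ and

$$
(w_{xy})=\begin{pmatrix}1&1&-1&1\\1&0&1&0\\-1&1&0&-1\\1&0&-1&-1\end{pmatrix}.
$$

Up to relabeling, this is the inequality $A_5$, known for its tolerance of losses [19]. Its validity amounts to

$$
\sum_y\max\Big(0,\sum_{x\in S}w_{xy}-\alpha_y\Big)\le\sum_{x\in S}\alpha_x
$$

for the 16 subsets $S$ of settings, which is checked directly.

On $|\Phi_2\rangle$, let the clicks be real rank-one projectors with planar Bloch vectors $\mathbf a_x$ and $\mathbf b_y$. The coincidence probability is $(1+\mathbf a_x\cdot\mathbf b_y)/4$. Choose $\mathbf b_y=(0,1),\ (1,0),\ (-1,0),\ (-1,1)/\sqrt2$, and take $\mathbf a_x$ along $\sum_yw_{xy}\mathbf b_y$. Then

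$$
I=\tfrac14\Big(5-2\sqrt2-\sqrt3-\sqrt{6-\sqrt2}\Big)<-0.4254 .
$$

White noise gives $I=4/D-2/D^2$. Hence $v_c(4,D)<9.41/D$, which is below Eq. (2) for large $D$.

### B. A Bell inequality from random bases

Now let $N\ge10^6$ and put

$$
k=\lceil150\ln(600N)\rceil,\qquad R=200k.\tag{6}
$$

Then $R\le45000\ln N\le N$. For every $x$ and every $y$, draw independent Haar-random orthonormal bases $\{e_{xa}\}_{a=1}^R$ and $\{f_{yb}\}_{b=1}^R$ of $\mathbb C^R$. Define

$$
X_{xa,yb}=R\,|\langle e_{xa}|f_{yb}\rangle|^2,\qquad w_{xa,yb}=w(X_{xa,yb}),
$$

where

$$
w(X)=\ln X-\tfrac35X+\tfrac45 .\tag{7}
$$

The overlaps are almost surely nonzero. The maximum of $w$ is $\ln(5/3)-1/5<1/3$. We set all $\alpha_x=\alpha_y=k/3$.

**Lemma 1.** *Let $e_1,\dots,e_k,f_1,\dots,f_k$ be independent uniformly random unit vectors in $\mathbb C^R$, with $R=200k$. Then*

$$
\Pr\Big[\sum_{i,j=1}^kw\big(R|\langle e_i|f_j\rangle|^2\big)>0\Big]\le e^{-k^2/60}.
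$$

The proof is in Appendix A.

Call a set $S$ of pairs $(x,a)$ admissible if its settings are distinct, and likewise a set $T$ of pairs $(y,b)$. Let $W(S,T)$ be the sum of $w_{xa,yb}$ over $S\times T$. Call the bases *good* if $W(S,T)\le0$ for all admissible sets with $|S|=|T|=k$.

The vectors indexed by admissible sets are independent and uniform, so Lemma 1 applies. On each side, the number of admissible sets of size $k$ is

$$
\binom NkR^k\le\Big(\frac{eNR}k\Big)^k\le(600N)^k\le e^{k^2/150}.
$$

By the union bound, the bases fail to be good with probability at most $e^{k^2/75-k^2/60}<10^{-3}$.

*For good bases, Eq. (5) holds in every local realistic model.* It suffices to check deterministic strategies. The clicks of such a strategy form admissible sets $S$ and $T$, and

$$
I=\tfrac k3(|S|+|T|)-W(S,T).
$$

If one of the sets has fewer than $k$ elements, then $W(S,T)\le|S||T|/3\le k(|S|+|T|)/3$. Otherwise $W(S,T)$ is a positive multiple of the sum of $W(S',T')$ over all subsets $S'\subseteq S$ and $T'\subseteq T$ of size $k$, so $W(S,T)\le0$. In both cases $I\ge0$.

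### C. Noise effects

Let $D\ge R$ and $\rho=|\Phi_R\rangle\langle\Phi_R|$. Alice projects onto the vectors $e_{xa}$, and Bob onto the complex conjugates $\bar f_{yb}$. The outcome $\emptyset$ is the projector onto the complement of $\mathbb C^R$. For click outcomes,

$$
P_v(a,b|x,y)=v\frac{X_{xa,yb}}{R^2}+\frac{1-v}{D^2},\qquad P_v(\checkmark|x),\ P_v(\checkmark|y)\le v+\frac RD .\tag{8}
$$

For each overlap, $X/R$ has the law $\mathrm{Beta}(1,R-1)$, and $\mathbb EX=1$. Weighting by $X$ changes this law to $\mathrm{Beta}(2,R-1)$. Let $H_R$ be the harmonic number and $\gamma=0.57721\ldots$ Euler's constant. Using $H_R\le\ln R+\gamma+1/(2R)$, we obtain

$$
\begin{aligned}
\mathbb E[Xw(X)]&=\ln R+1-H_R-\frac35\,\frac{2R}{R+1}+\frac45\ \ge\ \frac35-\gamma-\frac1{2R}\ >\ \frac1{45},\\
\mathbb E[w(X)]&=\ln R-H_{R-1}+\frac15\ \ge\ \frac15-\gamma\ >\ -\frac25 .
\end{aligned}\tag{9}
$$

Let $\mathcal W$ be the last sum in Eq. (5), evaluated on $P_v$. Equations (8) and (9), and the bound $w<1/3$, give

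$$
\mathbb E\mathcal W\ge N^2\Big(\frac v{45}-\frac{2R^2}{5D^2}\Big),\qquad \mathcal W\le\frac{N^2}3\Big(v+\frac{R^2}{D^2}\Big).
$$

Removing the event that the bases are not good, which has probability below $10^{-3}$, leaves

$$
\mathbb E[\mathcal W\,\mathbf 1_{\rm good}]\ge N^2\Big(\frac v{50}-\frac{R^2}{2D^2}\Big).
$$

When the right side is positive, some good choice of bases has $\mathcal W$ at least this large. For that choice, using $k=R/200\le N/200$,

$$
\frac I{N^2}\le\frac{2k}{3N}\Big(v+\frac RD\Big)-\frac v{50}+\frac{R^2}{2D^2}\le-\frac v{60}+\frac{R^2}{300ND}+\frac{R^2}{2D^2}.
$$

*The noisy state therefore violates a Bell inequality with $N$ settings per site whenever*

$$
v>\frac{R^2}{5ND}+\frac{30R^2}{D^2}.\tag{10}
$$

This condition also ensures the positivity assumed above.

For $10^6\le N\le D$, the right side of Eq. (10) is at most $31R^2/(ND)\le10^{11}(\ln N)^2/(ND)$. If this bound is at least one, it holds trivially by Eq. (2). For $N<10^6$, Eq. (2) gives $v_c<10/D$, which obeys the same bound. This proves the upper bound in Eq. (4), with $C=10^{11}$.

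## IV. LOCAL REALISTIC MODEL WITH MANY SETTINGS

### A. Construction of the model

It is enough to reproduce the signal with a model in which the parties may decline to answer. The white noise absorbs the unmatched answers, as the next lemma shows.

**Lemma 2.** *Let $\mu(\omega)\ge0$ be weights with $\sum_\omega\mu(\omega)\le1/3$. Let $p(a|x,\omega)$ and $q(b|y,\omega)$ be nonnegative, with $\sum_ap\le1$ and $\sum_bq\le1$. Suppose that, for all $a,b,x,y$,*

$$
\sum_\omega\mu\,p\,q=vP(a,b|x,y),\qquad\sum_\omega\mu\,p\le\frac{u(a|x)}3,\qquad\sum_\omega\mu\,q\le\frac{u(b|y)}3 .\tag{11}
$$

*Then $P_v$ is local.*

The proof is in Appendix B.

By convexity, it suffices to treat a pure state $\sum_i\sqrt{\lambda_i}\,|ii\rangle$. Put $\Lambda=\mathrm{diag}(\lambda_i)$. By refining Bob's measurements, we may also assume that

$$
B_{b|y}=\beta_b\,\bar\phi_b\bar\phi_b^{\,\dagger},\qquad\|\phi_b\|=1,\qquad\beta_b>0,\qquad\sum_b\beta_b\,\phi_b\phi_b^\dagger=\mathbb 1 .
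$$

Here and below, the dependence of $\beta_b$ and $\phi_b$ on $y$ is left implicit. Fix parameters $s,\theta>0$ and define

$$
z_b=\sqrt{\theta s\Lambda}\;\phi_b,\qquad\Gamma=(1+\theta)\,e^{s}\det(\mathbb 1+\theta\Lambda).\tag{12}
$$

Then $u(b|y)=\beta_b/D$ and $\beta_b\,z_b^\dagger A_{a|x}z_b=\theta s\,P(a,b|x,y)$.

The hidden variable is the record of a fictitious experiment on bosons with one-particle space $\mathbb C^D$. Every boson is measured with the POVM $\{A_{a|x}/N\}_{x,a}$. The record $\omega=(n_{xa})$ lists the number of bosons found with each outcome $(x,a)$. We use two kinds of bosonic states.

- The coherent state with amplitude $z_b$ gives records with probabilities $r_b(\omega)$. The counts $n_{xa}$ are independent Poisson variables with means $z_b^\dagger A_{a|x}z_b/N$.
- The thermal state $\tau$ with mean occupation $\theta\lambda_i$ in mode $i$ gives records with probabilities $r_\tau(\omega)$. The mean of $n_{xa}$ is $\theta\,\mathrm{Tr}(\Lambda A_{a|x})/N$.

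**Lemma 3.** *For every measurement of Bob and every nonempty record $\omega$,*

$$
\sum_b\beta_b\,r_b(\omega)\le\Gamma\,r_\tau(\omega).\tag{13}
$$

The proof is in Appendix C.

Assume now that

$$
\max(1,\theta)\,\Gamma\le N\le D.\tag{14}
$$

Let $\omega$ range over the nonempty records with $r_\tau(\omega)>0$, and write $n_x=\sum_an_{xa}$. Define

$$
\mu(\omega)=\frac{\Gamma\,r_\tau(\omega)}{3D},\qquad p(a|x,\omega)=\frac{n_{xa}}{n_x},\qquad q(b|y,\omega)=c_b\frac{\beta_b\,r_b(\omega)}{\Gamma\,r_\tau(\omega)},\tag{15}
$$

with $p=0$ when $n_x=0$. The factor $c_b$ is

$$
c_b=\frac{\nu_b}{2(1-e^{-\nu_b})},\qquad\nu_b=\frac{\|z_b\|^2}N,
$$

with $c_b=1/2$ when $\nu_b=0$. Since $\nu_b\le\theta s/N\le\Gamma/N\le1$, we have $c_b\le1$. Lemma 3 then gives $\sum_bq\le1$. Also $\sum_ap\le1$, and $\sum_\omega\mu\le1/3$ because $\Gamma\le D$.

It remains to check Eq. (11). Using $p\le n_{xa}$, $\Lambda\le\mathbb 1$ and $\theta\Gamma\le N$, the two marginals satisfy

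$$
\sum_\omega\mu\,p\le\frac{\Gamma}{3D}\,\frac{\theta\,\mathrm{Tr}A_{a|x}}N\le\frac{u(a|x)}3,\qquad\sum_\omega\mu\,q\le\frac{\beta_b}{3D}=\frac{u(b|y)}3 .
$$

Under $r_b$, the count $n_x$ is Poisson with mean $\nu_b$ for every $x$. Given $n_x\ge1$, the mean of $n_{xa}/n_x$ is $z_b^\dagger A_{a|x}z_b/\|z_b\|^2$. By Lemma 3, the omitted nonempty records have $r_b(\omega)=0$. Hence

$$
\sum_\omega\mu\,p\,q=\frac{c_b\beta_b}{3D}\,(1-e^{-\nu_b})\,\frac{z_b^\dagger A_{a|x}z_b}{N\nu_b}=\frac{\theta s}{6ND}\,P(a,b|x,y).
$$

If $\nu_b=0$, both ends of this identity vanish. Lemma 2 now gives the following result.

*Under condition (14), $P_v$ is local for all*

$$
v\le\frac{\theta s}{6ND}.\tag{16}
$$

Neither $\mu$ nor $p$ depends on Bob's measurements, so he may have any number of settings.

To finish the proof of the theorem, take $\theta=s=\frac13\ln N$. Since $\mathrm{Tr}\Lambda=1$, we have $\det(\mathbb 1+s\Lambda)\le e^s$. Moreover $\max(1,s)(1+s)\le e^s$. For $s\le1$ this is clear, and for $s\ge1$ it follows from

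$$
e^s-s-s^2\ge1-\frac{s^2}2+\frac{s^3}6\ge\frac13 .
$$

Thus $\max(1,\theta)\Gamma\le e^{3s}=N$ for every state. Equation (16) becomes the lower bound in Eq. (4).

### B. Role of the Schmidt rank

Suppose that the Schmidt rank is at most $R$, where $R$ is now any positive integer. Take $s=R$ and $\theta=Rt$. The inequality of arithmetic and geometric means gives $\det(\mathbb 1+\theta\Lambda)\le(1+t)^R$. Also

$$
\max(1,\theta)(1+\theta)\le R^2(1+t)^2\le e^R(1+t)^2 .
$$

Condition (14) therefore holds if $[e^2(1+t)]^{R+2}\le N\le D$.

*For $N\le D$, a state of Schmidt rank at most $R$ is local whenever*

$$
v\le\frac{R^2}{6ND}\Big(e^{-2}N^{1/(R+2)}-1\Big).\tag{17}
$$

For $R=\lfloor\delta\ln N\rfloor$ and $N\to\infty$, the right side is asymptotic to

$$
\frac{\delta^2\,(e^{1/\delta-2}-1)}6\,\frac{(\ln N)^2}{ND}.
$$

The prefactor diverges as $\delta\to0$. A Schmidt rank of order at least $\ln N$ is therefore necessary to reach the optimum. In particular, the advantage of rank two observed in Refs. [5,6] does not persist when there are many settings.

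### C. Comparison with steering

Let $v_s(N,D)$ be the infimum of the visibilities at which $N$ measurements of Alice can steer Bob [20], for some state $\rho$. Appendix D shows that

$$
\lim_{D\to\infty}D\,v_s(N,D)=\frac1{N-1}.\tag{18}
$$

This is the white-noise analogue of the known efficiency threshold $1/N$ for steering with losses [21].

For large $D$, the ratio $v_c/v_s$ is thus of order $(\ln N)^2$. The models obtained from symmetric extensions, and those of Ref. [9], are local hidden state models. Equation (18) shows that no model in which Bob holds a hidden quantum state could prove the lower bound in Eq. (4). Our model escapes this limit because Bob's response (15) is not linear in his measurement operator.

## V. REMARKS

We have determined the order of the best white-noise resilience of two-qudit Bell tests with $N\le D$ settings per site. Additional settings help almost in proportion to their number. For small $\varepsilon$, reaching the visibility $\varepsilon/D$ takes of order $\varepsilon^{-1}\ln^2(1/\varepsilon)$ settings, as long as this number does not exceed $D$.

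We have not treated $N>D$, where little room remains. The theorem gives $O((\ln D)^2/D^2)$ at $N=D$, and Ref. [9] shows that further settings can gain at most logarithmic factors.

The two constants in Eq. (4) are far apart, and we have not optimized them. Equation (10) improves on Eq. (2) only for $N$ beyond about $10^{10}$, so it is a result on scaling and not an experimental proposal. Explicit bases that achieve the same order remain to be found. We also leave open whether Eq. (2) is optimal for two settings.

As Refs. [4,5] point out, a small critical visibility partly reflects dimensions that the signal does not occupy. Equations (4) and (17) bound how far this effect can be exploited.

## APPENDIX A: PROOF OF LEMMA 1

Put $\kappa=3/5$ and $h=0.99$. We first show that, for all $m\in\mathbb C$ and $0<\sigma\le1$,

$$
\int_{\mathbb C}e^{w(|\sigma\zeta+m|^2)}\,e^{-h|\zeta|^2}\,\frac{d^2\zeta}\pi\le\frac{e^{-1/50}}{\sigma^2}.\tag{A1}
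$$

Substitute $z=\sigma\zeta+m$ and use $\sigma\le1$ in the Gaussian factor. The left side is then at most

$$
\frac{e^{4/5}}{\sigma^2}\int|z|^2e^{-\kappa|z|^2-h|z-m|^2}\,\frac{d^2z}\pi=\frac{e^{4/5}}{\sigma^2}\,\frac{(1+t)\,e^{-\kappa t/h}}{(\kappa+h)^2},\qquad t=\frac{h^2|m|^2}{\kappa+h}.
$$

For every $t\ge0$ we have $(1+t)e^{-\kappa t/h}\le(h/\kappa)\,e^{\kappa/h-1}$. Equation (A1) follows, because

$$
\frac45+\ln\frac h\kappa+\frac\kappa h-1-2\ln(\kappa+h)=-0.0206\ldots<-\frac1{50}.
$$

Now fix $f_1,\dots,f_k$, which are almost surely linearly independent. Gram–Schmidt orthogonalization gives orthonormal vectors $\hat f_j$ with

$$
f_j-\sigma_j\hat f_j\in\mathrm{span}(\hat f_1,\dots,\hat f_{j-1}),\qquad0<\sigma_j\le1 .
$$

For a uniformly random unit vector $e$, the coordinates $\zeta_j=\sqrt R\,\langle\hat f_j|e\rangle$ have the joint density

$$
\frac{(R-1)!}{(R-k-1)!\,(\pi R)^k}\Big(1-\frac{\|\zeta\|^2}R\Big)^{R-k-1}
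$$

on the ball $\|\zeta\|^2\le R$ in $\mathbb C^k$. This density is at most $\pi^{-k}e^{-h\|\zeta\|^2}$, since $(k+1)/R\le0.01$.

We have $\sqrt R\,\langle f_j|e\rangle=\sigma_j\zeta_j+m_j$, where $m_j$ depends only on $\zeta_1,\dots,\zeta_{j-1}$. Integrating over $\zeta_k,\zeta_{k-1},\dots,\zeta_1$ in this order, and applying Eq. (A1) each time, gives

$$
\mathbb E_e\exp\sum_jw\big(R|\langle e|f_j\rangle|^2\big)\le e^{-k/50}\prod_j\sigma_j^{-2}.
$$

Let $W$ be the double sum in the lemma. The vectors $e_1,\dots,e_k$ are independent, so

$$
\mathbb E\,e^W\le e^{-k^2/50}\;\mathbb E\prod_j\sigma_j^{-2k}.
$$

Here $\sigma_1=1$. For $j\ge2$ and given $f_1,\dots,f_{j-1}$, the variable $\sigma_j^2$ has the law $\mathrm{Beta}(R-j+1,j-1)$. The $\sigma_j$ are therefore independent, and

$$
\mathbb E\,\sigma_j^{-2k}=\prod_{l=1}^k\frac{R-l}{R-j+1-l}\le\exp\frac{k(j-1)}{R-2k}.
$$

The product over $j$ is at most $\exp[k^3/(2(R-2k))]=e^{k^2/396}$. Since $1/50-1/396>1/60$, Markov's inequality gives $\Pr[W>0]\le\mathbb E\,e^W\le e^{-k^2/60}$. ∎

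## APPENDIX B: PROOF OF LEMMA 2

We suppress $x$ and $y$ in the notation. Let $P(a)$ and $P(b)$ be the marginals of $P$, and put $F(a)=\sum_\omega\mu\,p$ and $G(b)=\sum_\omega\mu\,q$. Write $|F|$, $|G|$ and $|\mu|$ for the total weights. Summing the first condition in Eq. (11) over $a$ and $b$ gives $|F|\ge v$ and $|G|\ge v$.

Let each party, on declining to answer, draw an outcome from $u$ instead. This produces a mixture of product distributions with total weight $|\mu|$, namely

$$
\begin{aligned}
L(a,b)={}&vP(a,b)+[F(a)-vP(a)]\,u(b)+u(a)\,[G(b)-vP(b)]\\
&+(|\mu|-|F|-|G|+v)\,u(a)u(b).
\end{aligned}
$$

Define

$$
F'(a)=\big(\tfrac13+|F|-v\big)u(a)-F(a)+vP(a),
$$

and define $G'(b)$ in the same way. The function $F'$ depends only on Alice's setting. It is nonnegative by Eq. (11), and it sums to $1/3$. The corresponding statements hold for $G'$. Adding the terms gives

$$
L(a,b)+F'(a)u(b)+u(a)G'(b)+\big(\tfrac13-|\mu|\big)u(a)u(b)=vP(a,b)+(1-v)u(a)u(b).
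$$

The left side is a mixture of four local distributions, with weights $|\mu|$, $1/3$, $1/3$ and $1/3-|\mu|$. The right side is $P_v$. ∎

## APPENDIX C: PROOF OF LEMMA 3

A record with $j$ counts corresponds to a positive operator on the symmetric subspace of $(\mathbb C^D)^{\otimes j}$. On that subspace, the blocks of the coherent and thermal states are

$$
\chi_b^{(j)}=e^{-\|z_b\|^2}\frac{(z_bz_b^\dagger)^{\otimes j}}{j!},\qquad\tau^{(j)}=\frac{K^{\otimes j}}{\det(\mathbb 1+\theta\Lambda)},\qquad K=\frac{\theta\Lambda}{\mathbb 1+\theta\Lambda}.
$$

It suffices to prove $\sum_b\beta_b\chi_b^{(j)}\le\Gamma\tau^{(j)}$ for every $j\ge1$.

Put $\eta_b=\sqrt{s(\mathbb 1+\theta\Lambda)}\;\phi_b$. Then

$$
\sqrt K\,\eta_b=z_b,\qquad\|\eta_b\|^2=s+\|z_b\|^2,\qquad\sum_b\beta_b\,\eta_b\eta_b^\dagger=s(\mathbb 1+\theta\Lambda)\le s(1+\theta)\mathbb 1 .
$$

Bound $\eta_b\eta_b^\dagger$ by $\|\eta_b\|^2\mathbb 1$ in all tensor factors but the first. Using $\|\eta_b\|^{2j}/j!\le e^{\|\eta_b\|^2}$ and $\|\eta_b\|^2\ge s$, we get

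$$
e^{-\|z_b\|^2}\frac{(\eta_b\eta_b^\dagger)^{\otimes j}}{j!}\le e^{-\|z_b\|^2}\frac{\|\eta_b\|^{2j-2}}{j!}\;\eta_b\eta_b^\dagger\otimes\mathbb 1\le\frac{e^s}s\;\eta_b\eta_b^\dagger\otimes\mathbb 1 .
$$

Summing with the weights $\beta_b$ gives

$$
\sum_b\beta_b\,e^{-\|z_b\|^2}\frac{(\eta_b\eta_b^\dagger)^{\otimes j}}{j!}\le(1+\theta)\,e^s\,\mathbb 1 .
$$

Restrict to the symmetric subspace and conjugate by $(\sqrt K)^{\otimes j}$, which preserves it. The result is

$$
\sum_b\beta_b\chi_b^{(j)}\le(1+\theta)\,e^sK^{\otimes j}=\Gamma\tau^{(j)}.\qquad∎
$$

## APPENDIX D: THE STEERING THRESHOLD

Bob's conditional states are $\sigma_{a|x}=\mathrm{Tr}_A[(A_{a|x}\otimes\mathbb 1)\rho_v]$. There is no steering if $\sigma_{a|x}=\sum_\omega p(a|x,\omega)\,\sigma_\omega$ for some operators $\sigma_\omega\ge0$ and probability distributions $p$.

*Lower bound.* We use the guessing model of Ref. [7]. For every pair $(x',a')$, take the hidden state $v\,\mathrm{Tr}_A[(A_{a'|x'}\otimes\mathbb 1)\rho]$. Alice answers $a'$ if $x=x'$, and otherwise draws her answer from $u$. Add one more hidden state,

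$$
\frac{1-v}D\,\mathbb 1-(N-1)\,v\,\mathrm{Tr}_A\rho,
$$

for which she always draws from $u$. Together these reproduce $\sigma_{a|x}$. The last operator is positive if $v\le1/[(N-1)D+1]$. Hence $\liminf_{D\to\infty}Dv_s\ge1/(N-1)$.

*Upper bound.* Fix a small $\varepsilon>0$ and take the state $\sqrt{1-\varepsilon}\,|00\rangle+\sqrt\varepsilon\,|11\rangle$. Let Alice's outcome $1$ for setting $x$ be the projector onto $\sqrt{1-\varepsilon}\,|0\rangle+\sqrt\varepsilon\,e^{-2\pi ix/N}|1\rangle$. Then

$$
\sigma_{1|x}=v\,\xi_x\xi_x^\dagger+\frac{1-v}{D^2}\,\mathbb 1,\qquad\xi_x=(1-\varepsilon)|0\rangle+\varepsilon\,e^{2\pi ix/N}|1\rangle .
$$

Let $Q_x$ project onto the vector in $\mathrm{span}(|0\rangle,|1\rangle)$ orthogonal to $\xi_x$. No two $\xi_x$ are parallel. There is therefore a constant $c$, independent of $D$, such that $c(Q_x+Q_{x'})\ge N|0\rangle\langle0|$ for all $x\ne x'$.

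The operators $Y_x=|0\rangle\langle0|-cQ_x$ then satisfy $\sum_{x\in S}Y_x\le|0\rangle\langle0|$ for every set $S$ of settings. In the absence of steering, it follows that

$$
\sum_x\mathrm{Tr}(Y_x\sigma_{1|x})\le\langle0|\mathrm{Tr}_A\rho_v|0\rangle\le v+\frac1D .
$$

The left side is at least $Nv(1-\varepsilon)^2-Nc/D^2$. Hence $\limsup_{D\to\infty}Dv_s\le1/[N(1-\varepsilon)^2-1]$. Letting $\varepsilon\to0$ proves Eq. (18). ∎

## REFERENCES

[1] J. S. Bell, Physics **1**, 195 (1964).

[2] D. Kaszlikowski, P. Gnaciński, M. Żukowski, W. Miklaszewski, and A. Zeilinger, Phys. Rev. Lett. **85**, 4418 (2000).

[3] D. Collins, N. Gisin, N. Linden, S. Massar, and S. Popescu, Phys. Rev. Lett. **88**, 040404 (2002).

[4] A. Acín, T. Durt, N. Gisin, and J. I. Latorre, Phys. Rev. A **65**, 052325 (2002).

[5] A. Dutta, J. Kim, and J. Lee, arXiv:2012.15475.

[6] J. Gruca, W. Laskowski, and M. Żukowski, Phys. Rev. A **85**, 022118 (2012).

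[7] S. Massar and S. Pironio, Phys. Rev. A **68**, 062109 (2003).

[8] B. M. Terhal, A. C. Doherty, and D. Schwab, Phys. Rev. Lett. **90**, 157903 (2003).

[9] M. L. Almeida, S. Pironio, J. Barrett, G. Tóth, and A. Acín, Phys. Rev. Lett. **99**, 040403 (2007).

[10] M. Junge, C. Palazuelos, D. Pérez-García, I. Villanueva, and M. M. Wolf, Commun. Math. Phys. **300**, 715 (2010); M. Junge and C. Palazuelos, Commun. Math. Phys. **306**, 695 (2011).

[11] S. Massar, Phys. Rev. A **65**, 032121 (2002).

[12] S. Laplante, M. Laurière, A. Nolin, J. Roland, and G. Senno, Quantum **2**, 72 (2018).

[13] A. Montanaro, Quantum **3**, 154 (2019).

[14] V. Barizien, N. Brunner, E. Donnadieu, and P. Sekatski, arXiv:2612.24527.

[15] A. Chakrabarti and O. Regev, SIAM J. Comput. **41**, 1299 (2012).

[16] M. Christandl, R. König, and R. Renner, Phys. Rev. Lett. **102**, 020504 (2009).

[17] A. Leverrier, Phys. Rev. Lett. **118**, 200501 (2017).

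[18] P. Erdős and L. Pyber, Discrete Math. **170**, 249 (1997); L. Csirmaz, P. Ligeti, and G. Tardos, arXiv:1311.5027.

[19] N. Brunner and N. Gisin, Phys. Lett. A **372**, 3162 (2008); see also S. Massar, S. Pironio, J. Roland, and B. Gisin, Phys. Rev. A **66**, 052112 (2002).

[20] H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).

[21] P. Skrzypczyk and D. Cavalcanti, Phys. Rev. A **92**, 022354 (2015).
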